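\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\mo}{mo}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\ddbar}{\sqrt{-1}\partial\bar{\partial}}

\begin{document}

\title{A short proof of the sharp $C^{2,\alpha}$ estimate for nonlinear elliptic equations in geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Chu's theorem on $C^{2,\alpha}$ regularity and estimates, with the optimal exponent, for concave elliptic equations on Hermitian and almost Hermitian manifolds. The equation enters through one inequality comparing the Hessians of the solution at two points. Apart from elementary facts on harmonic functions, the only elliptic estimate we quote is the weak Harnack inequality. We do not invoke the Evans-Krylov theorem, Caffarelli's perturbation theory, viscosity solutions, $L^{p}$ estimates or Schauder estimates.
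\end{abstract}

\section{Introduction}
For many equations in complex geometry, the maximum principle bounds the solution and its Laplacian. One then wants the second derivatives of the solution to be exactly as H\"older continuous as the data. This was proved by Chu \cite{Chu}, who sharpened an estimate of Tosatti-Wang-Weinkove-Yang \cite{TWWY}. The purpose of this paper is to give a direct proof which relies on neither work.

Let $(M,J,\omega)$ be a compact almost Hermitian manifold of real dimension $2n$. We write $\ddbar u$ for $\frac12(dJdu)^{(1,1)}$, where $Jdu(X)=-du(JX)$; this is the usual operator when $J$ is integrable. Put $\Delta u=n\ddbar u\wedge\omega^{n-1}/\omega^{n}$. We consider real functions $u\in C^{2}(M)$ with
\begin{equation}\label{bounds}
\|u\|_{L^{\infty}(M)}\leq K\quad\text{and}\quad\Delta u\leq K.
\end{equation}
The data are a function $\psi$ of class $C^{\alpha_{0}}$ and a real $(1,1)$ form $\chi$ of class $C^{\beta_{0}}$, with $\alpha_{0},\beta_{0}\in(0,1)$. Only their H\"older norms on $M$ will be used, so both are allowed to depend on $u$. Let $\chi_{u}$ stand for either of the forms
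\begin{equation*}
\chi+\ddbar u\qquad\text{or}\qquad\chi+\frac{1}{n-1}\left((\Delta u)\omega-\ddbar u\right)\quad(n\geq2).
\end{equation*}
The equations in question are the Monge-Amp\`ere, Hessian and $\sigma_{n}/\sigma_{k}$ equations
\begin{align}
\chi_{u}^{n}&=e^{\psi}\omega^{n}, &&\chi_{u}>0,\label{MA}\\
\chi_{u}^{k}\wedge\omega^{n-k}&=e^{\psi}\omega^{n}, &&\chi_{u}^{j}\wedge\omega^{n-j}>0\ \text{ for }1\leq j\leq k, &&2\leq k\leq n-1,\label{Hess}\\
\chi_{u}^{k}\wedge\omega^{n-k}&=e^{\psi}\chi_{u}^{n}, &&\chi_{u}>0, &&1\leq k\leq n-1.\label{Quot}
\end{align}
The second choice of $\chi_{u}$ gives their $(n-1)$-plurisubharmonic versions. This covers the whole list in \cite[Section 1]{TWWY}, which is the list used in \cite{Chu}.

We recall how such estimates have been obtained. For concave uniformly elliptic equations, Evans \cite{Ev} and Krylov \cite{Kr} proved a $C^{2,\alpha}$ estimate for some small $\alpha$. Safonov \cite{Saf} and Caffarelli \cite{Ca} extended it to H\"older data by comparison with solutions of frozen equations. For the complex Monge-Amp\`ere equation with H\"older right hand side, Dinew-Zhang-Zhang \cite{DZZ} assumed a bound on the real Hessian. Wang \cite{Wa} needed only \eqref{bounds}: he extended the operator to all real symmetric matrices and applied Caffarelli's theory. Chen-Wang \cite{CW} gave a blow-up proof of the a priori estimate. For this equation on compact K\"ahler manifolds, Li-Wang-Zheng \cite{LWZ} have recently removed the assumption on $\Delta u$ by global methods.

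For the full list \eqref{MA}--\eqref{Quot}, Tosatti-Wang-Weinkove-Yang \cite{TWWY} developed Wang's method and obtained a small exponent. Chu \cite{Chu} started from their theorem. He reached every exponent below $\gamma_{0}=\min(\alpha_{0},\beta_{0})$ by $W^{2,p}$ estimates for fractional difference quotients and an embedding theorem. He then reached $\gamma_{0}$ by Schauder estimates and a limit in the exponent. The scheme of extending the operator, quoting the nonlinear theory and finishing with Schauder estimates remains in use; see Huang-Zhang \cite[Proposition 2.4]{HZ}.

We prove the main theorem of \cite{Chu} in full.

\begin{theorem}[{Chu \cite[Theorem 1.1]{Chu}}]\label{Main}
Let $u\in C^{2}(M)$ satisfy \eqref{bounds} and one of \eqref{MA}, \eqref{Hess}, \eqref{Quot}, and let $\gamma_{0}=\min(\alpha_{0},\beta_{0})$. Then $u\in C^{2,\gamma_{0}}(M)$ and
\begin{equation*}
\|u\|_{C^{2,\gamma_{0}}(M)}\leq C
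\end{equation*}
for a constant $C$ determined by $n$, $\alpha_{0}$, $\beta_{0}$, $(M,J,\omega)$, $K$, $\|\psi\|_{C^{\alpha_{0}}(M)}$ and $\|\chi\|_{C^{\beta_{0}}(M)}$.
\end{theorem}

The idea is as follows. If $a(x)$ is the matrix of the linearized operator, then concavity says that
\begin{equation*}
a(x)\cdot\left(D^{2}u(y)-D^{2}u(x)\right)\gtrsim-|x-y|^{\gamma_{0}}.
\end{equation*}
We read this inequality in two ways. Exchanging $x$ and $y$ makes it two-sided wherever $a$ is almost constant, and an $L^{2}$ iteration then goes from $C^{2}$ to $C^{2,\gamma_{0}}$ in one step (Lemma \ref{sharp lemma}). Taking $y=x\pm h\xi$ shows that second difference quotients of $u$ are subsolutions up to an error $h^{\gamma_{0}-2}$. This error blows up as $h\to0$, so on a ball of radius $r$ we keep $h=\theta r$ with $\theta$ small and fixed. The weak Harnack inequality then gives a uniform modulus of continuity for $D^{2}u$, and so for $a$ (Lemma \ref{uniform lemma}). The operator is never extended, and no auxiliary nonlinear equation is solved. Lemma \ref{sharp lemma} takes the place of the argument in \cite{Chu}. Lemma \ref{uniform lemma} takes the place of the theorem of \cite{TWWY} and the nonlinear theory behind it; a reader who grants that theorem, as \cite{Chu} does, can skip this lemma.

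The individual devices are classical, and our contribution is the way they are combined. Lemma \ref{sharp lemma} is an instance of Campanato's method \cite{Cam}. Related perturbation results are due to Savin \cite{Sav}, Cao-Li-Wang \cite{CLW} and dos Prazeres-Teixeira \cite{PT}. The oscillation argument in Lemma \ref{uniform lemma} is that of Evans and Krylov, as presented in \cite[Section 17.4]{GT}, and second differences are used for equations without $x$-dependence in \cite[Chapter 6]{CC}. Regularizing at a small fixed fraction of the scale and absorbing the error is the idea of Trudinger's proof of the linear Schauder estimates \cite{Tr}.

Section 2 contains the proof of Theorem \ref{Main}. Section 3 recovers the general local theorem of \cite{Chu} as well. Section 4 records two standard lemmas. The further results of \cite{Chu} on conical metrics, parabolic equations and viscosity solutions are not treated here.

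\section{The proof of Theorem \ref{Main}}
For symmetric or Hermitian matrices we put $A\cdot B=\tr(AB)$ and $|A|=(A\cdot A)^{1/2}$. We write $B_{r}(q)$ for an open ball in $\mathbb{R}^{m}$, $B_{r}=B_{r}(0)$, and $[x,y]$ for a segment. For a set $Z$, let $\|u\|_{C^{2}(Z)}=\sup_{Z}(|u|+|Du|+|D^{2}u|)$.

Fix $\gamma\in(0,1)$ and $\Lambda\geq1$. Let $u\in C^{2}(B_{1})$ be bounded, and let $a:B_{1}\to\Sym(m)$ be a continuous field of symmetric matrices. We make two assumptions.
\begin{enumerate}[\textbf{H}1:]
\item $\Lambda^{-1}I\leq a(x)\leq\Lambda I$ for all $x\in B_{1}$.
\item For all $x,y\in B_{1}$,
\begin{equation*}
a(x)\cdot\left(D^{2}u(y)-D^{2}u(x)\right)\geq-\Lambda\left(1+\|u\|_{C^{2}([x,y])}\right)|x-y|^{\gamma}.
\end{equation*}
\end{enumerate}

\begin{theorem}\label{PDE}
Under \textbf{H}1 and \textbf{H}2 we have $u\in C^{2,\gamma}_{loc}(B_{1})$. Moreover:
\begin{enumerate}[(i)]
\item $\|u\|_{C^{2,\alpha}(B_{3/4})}\leq C(1+\|u\|_{L^{\infty}(B_{1})})$, where $\alpha\in(0,\gamma]$ and $C$ depend only on $m$, $\Lambda$, $\gamma$;
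\item $\|u\|_{C^{2,\gamma}(B_{1/2})}\leq C'(1+\|u\|_{L^{\infty}(B_{1})})$, where $C'$ depends only on $m$, $\Lambda$, $\gamma$ and a modulus of continuity of $a$ on $B_{3/4}$.
\end{enumerate}
\end{theorem}

In applications, (i) supplies the modulus of continuity required in (ii). We first deduce the main theorem.

\begin{proof}[Proof of Theorem \ref{Main}]
All constants in this proof depend only on the data listed in the theorem. Cover $M$ by the halves $B_{1/2}$ of finitely many coordinate balls $B_{1}\subset\mathbb{R}^{2n}$, such that the coordinates and a smooth unitary frame $e_{1},\dots,e_{n}$ of $T^{1,0}M$ are defined near each $\overline{B_{1}}$. Up to terms linear in $Du$,
\begin{equation*}
dJdu(X,Y)=D^{2}u(Y,JX)-D^{2}u(X,JY),\qquad\text{so}\qquad(\ddbar u)(e_{i},\bar{e}_{j})=\sqrt{-1}\,D^{2}u(e_{i},\bar{e}_{j}).
\end{equation*}
Hence the Hermitian matrix of $\chi_{u}$ in this frame is
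\begin{equation*}
W(x)=S(x)+R_{x}(Du(x))+T_{x}(D^{2}u(x)).
\end{equation*}
Here $S$ is the matrix of $\chi$, and $R_{x}$, $T_{x}$ are linear maps depending smoothly on $x$. If $P'$ denotes the matrix $(P(e_{i},\bar{e}_{j}))$, then $T_{x}(P)$ is $P'$ or $\frac{1}{n-1}((\tr P')I-P')$. For $P=\xi\otimes\xi$ with $\xi\in\mathbb{R}^{2n}$, both are nonnegative and have trace $\sum_{i}|\xi(e_{i})|^{2}$. The real and imaginary parts of the $e_{i}$ form a basis, so
\begin{equation}\label{T positive}
T_{x}(\xi\otimes\xi)\geq0\quad\text{and}\quad C^{-1}|\xi|^{2}\leq\tr T_{x}(\xi\otimes\xi)\leq C|\xi|^{2}.
\end{equation}

Let $\sigma_{j}$ be the $j$-th elementary symmetric function of the eigenvalues of a Hermitian matrix, and let $\Gamma_{k}=\{\sigma_{1},\dots,\sigma_{k}>0\}$. Our equation reads $F(W)=f$ with $W\in\Gamma$, where
\begin{align*}
&F=\sigma_{k}^{1/k}, &&\Gamma=\Gamma_{k}, &&f=\left(\tbinom{n}{k}e^{\psi}\right)^{1/k} &&\text{for \eqref{MA} (with $k=n$) and \eqref{Hess}},\\
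&F=(\sigma_{n}/\sigma_{k})^{1/(n-k)}, &&\Gamma=\Gamma_{n}, &&f=\left(\tbinom{n}{k}e^{\psi}\right)^{-1/(n-k)} &&\text{for \eqref{Quot}}.
\end{align*}
We use the following standard algebraic facts \cite{CNS,Sp}: $\Gamma$ is an open convex cone, $F$ is smooth and concave on $\Gamma$, its gradient $DF$ is positive definite, and $F$ tends to $0$ at $\partial\Gamma$. Since $\tr W=\tr S+\Delta u$, the values of $W$ lie in a fixed set
\begin{equation*}
\mathcal{E}=\{X\in\Gamma:\ \tr X\leq C,\ F(X)\geq C^{-1}\}.
\end{equation*}
This set is convex and closed. It is bounded because $|X|^{2}=\sigma_{1}^{2}-2\sigma_{2}\leq\sigma_{1}^{2}$ on $\Gamma$. Therefore $DF$ is Lipschitz on $\mathcal{E}$, and $C^{-1}I\leq DF\leq CI$ there.

Define $a(x)\in\Sym(2n)$ by
\begin{equation}\label{def a}
a(x)\cdot P=DF(W(x))\cdot T_{x}(P)\quad\text{for all }P\in\Sym(2n).
\end{equation}
Then $a$ is continuous, and \eqref{T positive} gives \textbf{H}1. By concavity,
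\begin{equation}\label{concavity}
DF(W(x))\cdot(W(y)-W(x))\geq f(y)-f(x)\geq-C|x-y|^{\gamma_{0}}.
\end{equation}
The difference between $W(y)-W(x)$ and $T_{x}(D^{2}u(y)-D^{2}u(x))$ is
\begin{equation}\label{remainder}
S(y)-S(x)+R_{y}(Du(y))-R_{x}(Du(x))+(T_{y}-T_{x})(D^{2}u(y)),
\end{equation}
which has norm at most $C(1+\|u\|_{C^{2}([x,y])})|x-y|^{\gamma_{0}}$. So \textbf{H}2 holds with $\gamma=\gamma_{0}$. Theorem \ref{PDE} (i) bounds $W$, and hence $a$, in $C^{\alpha}(B_{3/4})$. Theorem \ref{PDE} (ii) then bounds $u$ in $C^{2,\gamma_{0}}(B_{1/2})$.
\end{proof}

It remains to prove Theorem \ref{PDE}. For the rest of this section, $C$ depends only on $m$, $\Lambda$ and $\gamma$. The next two lemmas concern a function $v\in C^{2}(B_{4})$, a continuous map $b:B_{4}\to\Sym(m)$ and a number $Q>0$ such that, for all $x,y\in B_{4}$,
\begin{equation}\label{two point}
\Lambda^{-1}I\leq b(x)\leq\Lambda I,\qquad|D^{2}v(x)|\leq Q,\qquad b(x)\cdot\left(D^{2}v(y)-D^{2}v(x)\right)\geq-Q|x-y|^{\gamma}.
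\end{equation}

\begin{lemma}\label{sharp lemma}
There is $\varepsilon=\varepsilon(m,\Lambda,\gamma)>0$ such that, if \eqref{two point} holds and $|b-b(0)|\leq\varepsilon$ in $B_{4}$, then $[D^{2}v]_{C^{\gamma}(B_{1})}\leq CQ$.
\end{lemma}

\begin{proof}
Let $L=b(0)\cdot D^{2}$. Using \eqref{two point} for the pairs $(x,y)$ and $(y,x)$, we get
\begin{equation}\label{two sided}
|Lv(x)-Lv(y)|\leq\varepsilon|D^{2}v(x)-D^{2}v(y)|+Q|x-y|^{\gamma}.
\end{equation}
Fix $q\in B_{1}$ and $0<r\leq2$. For a scalar or matrix function $H$, let $H_{q,r}$ be its mean over $B_{r}(q)$, and define its mean oscillation by
\begin{equation*}
\mo(H,r)^{2}=\fint_{B_{r}(q)}|H-H_{q,r}|^{2}=\frac12\fint_{B_{r}(q)}\fint_{B_{r}(q)}|H(x)-H(y)|^{2}\,dx\,dy.
\end{equation*}
Put $\varphi(r)=\mo(D^{2}v,r)$. By \eqref{two sided}, $\mo(Lv,r)\leq\varepsilon\varphi(r)+2Qr^{\gamma}$.

Let $g$ equal $Lv-(Lv)_{q,r}$ on $B_{r}(q)$ and $0$ elsewhere. Define a matrix function $G$ through its Fourier transform,
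\begin{equation*}
\widehat{G}(\zeta)=\frac{\zeta\otimes\zeta}{\zeta^{T}b(0)\zeta}\,\widehat{g}(\zeta).
\end{equation*}
By Plancherel's theorem $\|G\|_{L^{2}}\leq\Lambda\|g\|_{L^{2}}$, so $\mo(G,\theta r)\leq\Lambda\theta^{-m/2}\mo(Lv,r)$ for $0<\theta\leq1$. Also $LG=D^{2}g$ as distributions, so $H=D^{2}v-G$ satisfies $LH=0$ in $B_{r}(q)$. Thus $H$ is harmonic after a linear change of variables, and the interior gradient estimate gives $\mo(H,\theta r)\leq C\theta\mo(H,r)$ for $\theta\leq\frac12$. Adding the estimates for $G$ and $H$,
\begin{equation*}
\varphi(\theta r)\leq C\left(\theta+\varepsilon\theta^{-m/2}\right)\varphi(r)+C\theta^{-m/2}Qr^{\gamma}.
\end{equation*}
Since $\gamma<1$, we can fix first $\theta$ and then $\varepsilon$ so that the coefficient of $\varphi(r)$ is at most $\frac12\theta^{\gamma}$. Then
\begin{equation*}
(\theta r)^{-\gamma}\varphi(\theta r)\leq\tfrac12r^{-\gamma}\varphi(r)+CQ.
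\end{equation*}
For $r\in[2\theta,2]$ we have $r^{-\gamma}\varphi(r)\leq CQ$, because $\varphi\leq Q$. By iteration, $\varphi(r)\leq CQr^{\gamma}$ for all $r\leq2$. Now apply Lemma \ref{Campanato}.
\end{proof}

\begin{lemma}\label{uniform lemma}
There is $\alpha=\alpha(m,\Lambda,\gamma)\in(0,\gamma]$ such that, if \eqref{two point} holds and $[D^{2}v]_{C^{\alpha}(B_{4})}\leq N<\infty$, then
\begin{equation*}
|D^{2}v(z)-D^{2}v(0)|\leq C\left(\theta^{\alpha}N+\theta^{-2}Q\right)|z|^{\alpha}\quad\text{for all }z\in B_{1}\text{ and }\theta\in(0,1).
\end{equation*}
\end{lemma}

\begin{proof}
Until $\alpha\in(0,\gamma]$ is chosen at the end, all constants depend only on $m$ and $\Lambda$.

First, there is a fixed finite set $\Xi$ of unit vectors such that, for $X\in\Sym(m)$, $t\geq0$ and $x\in B_{4}$,
\begin{equation}\label{net}
b(x)\cdot X\geq-t\quad\text{and}\quad\max_{\xi\in\Xi}\xi^{T}X\xi\leq t\qquad\Longrightarrow\qquad|X|\leq Ct.
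\end{equation}
Indeed, let $\lambda^{\pm}$ be the positive part of the largest eigenvalue of $\pm X$. Then $-t\leq b(x)\cdot X\leq m\Lambda\lambda^{+}-\Lambda^{-1}\lambda^{-}$, so $|X|\leq C_{0}(\lambda^{+}+t)$. If $\Xi$ is a $\delta$-net of the unit sphere, then $\lambda^{+}\leq t+2\delta|X|$. Take $\delta=1/(4C_{0})$.

Write $v_{\xi\xi}=\xi^{T}D^{2}v\,\xi$ and set
\begin{equation*}
\mu_{\xi}(r)=\sup_{B_{r}}v_{\xi\xi},\qquad\mu(r)=\sum_{\xi\in\Xi}\left(\mu_{\xi}(r)-v_{\xi\xi}(0)\right),\qquad E=\theta^{\alpha}N+\theta^{-2}Q.
\end{equation*}
Fix $0<r\leq1$, and put $h=\theta r$ and $t=\mu(2r)-\mu(r)+Er^{\alpha}$. For $\xi\in\Xi$, the function
\begin{equation*}
w_{\xi}(x)=\frac{v(x+h\xi)+v(x-h\xi)-2v(x)}{h^{2}}=\int_{-1}^{1}(1-|s|)\,v_{\xi\xi}(x+sh\xi)\,ds
\end{equation*}
is of class $C^{2}$ in $B_{3}$. The second expression gives $|w_{\xi}-v_{\xi\xi}|\leq Nh^{\alpha}\leq Er^{\alpha}$. The first, together with \eqref{two point} for $y=x\pm h\xi$, gives
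\begin{equation*}
b\cdot D^{2}w_{\xi}\geq-2Qh^{\gamma-2}\geq-2Er^{\alpha-2}.
\end{equation*}
Apply the weak Harnack inequality (Lemma \ref{Harnack}) to $w=\mu_{\xi}(2r)+Er^{\alpha}-w_{\xi}$. We have $w\geq\mu_{\xi}(2r)-v_{\xi\xi}\geq0$ in $B_{2r}$, and $\inf_{B_{r}}w\leq\mu_{\xi}(2r)-\mu_{\xi}(r)+2Er^{\alpha}\leq2t$. Hence
\begin{equation*}
\fint_{B_{r}}\left(\mu_{\xi}(2r)-v_{\xi\xi}\right)^{p}\leq(Ct)^{p}.
\end{equation*}
Summing over $\Xi$, we find one point $x_{*}\in B_{r}$ at which $\mu_{\xi}(2r)-v_{\xi\xi}(x_{*})\leq Ct$ for all $\xi\in\Xi$.

For any $y\in B_{2r}$, the matrix $X=D^{2}v(y)-D^{2}v(x_{*})$ now satisfies $\xi^{T}X\xi\leq Ct$ for all $\xi\in\Xi$. By \eqref{two point}, it also satisfies $b(x_{*})\cdot X\geq-Q(3r)^{\gamma}\geq-3t$. So $|X|\leq Ct$ by \eqref{net}. As this includes $y=0$,
\begin{equation}\label{oscillation}
\sup_{B_{2r}}|D^{2}v-D^{2}v(0)|\leq Ct.
\end{equation}
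In particular $\mu(2r)\leq C_{1}t$ for some $C_{1}=C_{1}(m,\Lambda)>1$, that is,
\begin{equation}\label{decay}
\mu(r)\leq\left(1-C_{1}^{-1}\right)\mu(2r)+Er^{\alpha}.
\end{equation}

Now choose $\alpha\in(0,\gamma]$ so that $\kappa=2^{\alpha}(1-C_{1}^{-1})<1$. The number $A=\sup_{0<r\leq2}r^{-\alpha}\mu(r)$ is finite because $N$ is. Using \eqref{decay} for $r\leq1$ and $\mu(r)\leq CQ\leq CE$ for $1<r\leq2$, we get $A\leq\kappa A+CE$. Hence $A\leq CE$, and so $t\leq CEr^{\alpha}$. The lemma follows from \eqref{oscillation} with $r=|z|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{PDE}]
If $\overline{B_{4s}(q)}\subset B_{1}$, then \textbf{H}1 and \textbf{H}2 show that \eqref{two point} holds for
\begin{equation}\label{rescale}
v(z)=u(q+sz),\qquad b(z)=a(q+sz),\qquad Q=\Lambda s^{2}\left(1+\|u\|_{C^{2}(B_{4s}(q))}\right).
\end{equation}
Since $a$ is continuous, Lemma \ref{sharp lemma} applies at each $q$ when $s$ is small. Thus $u\in C^{2,\gamma}_{loc}(B_{1})$.

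(i) Let $\alpha$ be given by Lemma \ref{uniform lemma}. Put $\Omega=B_{7/8}$, $d_{x}=\operatorname{dist}(x,\partial\Omega)$ and
\begin{equation*}
N=\sup_{x\neq y\in\Omega}\min(d_{x},d_{y})^{2+\alpha}\frac{|D^{2}u(x)-D^{2}u(y)|}{|x-y|^{\alpha}},\qquad U=1+\sup_{x\in\Omega}\sum_{j=0}^{2}d_{x}^{j}|D^{j}u(x)|.
\end{equation*}
Both are finite by the regularity just proved. Given $q,y\in\Omega$ with $d_{q}\leq d_{y}$, use \eqref{rescale} with $s=d_{q}/8$. Since $d_{x}\geq s$ on $B_{4s}(q)$, we have $Q\leq\Lambda U$ and $[D^{2}v]_{C^{\alpha}(B_{4})}\leq N$. If $|y-q|<s$, Lemma \ref{uniform lemma} gives
\begin{equation*}
s^{2}|D^{2}u(y)-D^{2}u(q)|\leq C\left(\theta^{\alpha}N+\theta^{-2}U\right)\left(|y-q|/s\right)^{\alpha}.
\end{equation*}
This is also true if $|y-q|\geq s$, as the left hand side is at most $2U$. Therefore $N\leq C(\theta^{\alpha}N+\theta^{-2}U)$. Fixing $\theta$ small, we obtain $N\leq CU$.

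We finish with the usual interpolation. For $0<\tau<\frac12$, the second order Taylor polynomial of $u$ at $x\in\Omega$ is bounded on $B_{\tau d_{x}}(x)$ by $\|u\|_{L^{\infty}}+C\tau^{2+\alpha}N$. This bounds its coefficients, and gives
\begin{equation*}
U\leq C\tau^{-2}\left(1+\|u\|_{L^{\infty}}\right)+C\tau^{\alpha}N.
\end{equation*}
Fixing $\tau$ small, we conclude that $N+U\leq C(1+\|u\|_{L^{\infty}})$. Since $d_{x}\geq\frac18$ on $B_{3/4}$, this proves (i).

(ii) Let $\varepsilon$ be given by Lemma \ref{sharp lemma}. Using the modulus of continuity of $a$, fix $s\leq\frac{1}{16}$ such that $|a-a(q)|\leq\varepsilon$ on $B_{4s}(q)\subset B_{3/4}$ for every $q\in B_{1/2}$. By Lemma \ref{sharp lemma}, \eqref{rescale} and (i),
\begin{equation*}
|D^{2}u(y)-D^{2}u(q)|\leq Cs^{-\gamma}\left(1+\|u\|_{L^{\infty}}\right)|y-q|^{\gamma}
\end{equation*}
for $q,y\in B_{1/2}$ with $|y-q|<s$. For $|y-q|\geq s$, the same inequality follows from the bound on $|D^{2}u|$ in (i).
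\end{proof}

\section{More general elliptic equations}
Theorem \ref{PDE} also contains the local result \cite[Theorem 2.2]{Chu}, with the same dependence of the constant. Let $\mathcal{E}\subset\Sym(m)$ be convex. Let $F(X,x)$ be of class $C^{1}$ near $\mathcal{E}\times B_{1}$, and denote its gradient in $X$ by $DF$. For $x\in B_{1}$, let $S(x)\in\Sym(m)$ and let $T_{x}:\Sym(m)\to\Sym(m)$ be linear. Assume that for all $x,y\in B_{1}$, $X\in\mathcal{E}$ and $P\in\Sym(m)$:
\begin{itemize}
\item $F(\cdot,x)$ is concave on $\mathcal{E}$, and $\lambda I\leq DF(X,x)\leq\Lambda I$ with $\lambda>0$;
\item if $P\geq0$, then $T_{x}(P)\geq0$ and $K^{-1}|P|\leq|T_{x}(P)|\leq K|P|$;
\item each of $|F(X,x)-F(X,y)|$, $|S(x)-S(y)|$ and $|T_{x}(P)-T_{y}(P)|/(1+|P|)$ is at most $K|x-y|^{\beta_{0}}$.
\end{itemize}

\begin{theorem}\label{General}
Let $f\in C^{\alpha_{0}}(B_{1})$ and let $u\in C^{2}(B_{1})$ be bounded. Suppose that $W(x)=S(x)+T_{x}(D^{2}u(x))$ lies in $\mathcal{E}$ and that $F(W(x),x)=f(x)$, for all $x\in B_{1}$. Then $u\in C^{2,\gamma_{0}}(B_{1/2})$, and its norm is bounded in terms of $m$, $\alpha_{0}$, $\beta_{0}$, $\lambda$, $\Lambda$, $K$, $\|f\|_{C^{\alpha_{0}}(B_{1})}$, $\|u\|_{L^{\infty}(B_{1})}$ and a modulus of continuity of $DF$.
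\end{theorem}

\begin{proof}
Define $a$ by \eqref{def a}, with $DF(W(x),x)$ in place of $DF(W(x))$. Since \eqref{T positive} holds, so does \textbf{H}1, with a new constant. Inequality \eqref{concavity} becomes
\begin{equation*}
DF(W(x),x)\cdot(W(y)-W(x))\geq F(W(y),x)-f(x)\geq f(y)-f(x)-K|x-y|^{\beta_{0}}.
\end{equation*}
Together with \eqref{remainder}, in which now $R=0$, this gives \textbf{H}2 for $\gamma=\gamma_{0}$. Theorem \ref{PDE} (i) bounds $[W]_{C^{\alpha}(B_{3/4})}$. This bound and the modulus of continuity of $DF$ give a modulus of continuity for $a$ on $B_{3/4}$, and Theorem \ref{PDE} (ii) applies.
\end{proof}

\section{Appendix}
Here are the two standard lemmas used in Section 2. The first is the weak Harnack inequality of the Krylov-Safonov theory for linear equations \cite[Theorem 9.22]{GT}.

\begin{lemma}\label{Harnack}
Let $b:B_{2r}\to\Sym(m)$ be measurable with $\Lambda^{-1}I\leq b\leq\Lambda I$. Let $w\in C^{2}(\overline{B_{2r}})$ satisfy $w\geq0$ and $b\cdot D^{2}w\leq c$ in $B_{2r}$, where $c\geq0$ is a constant. Then
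\begin{equation*}
\left(\fint_{B_{r}}w^{p}\right)^{1/p}\leq C\left(\inf_{B_{r}}w+cr^{2}\right),
\end{equation*}
where $p>0$ and $C$ depend only on $m$ and $\Lambda$.
\end{lemma}

The second is Campanato's criterion, which we need only for continuous functions.

\begin{lemma}\label{Campanato}
Let $H$ be a continuous matrix function on $B_{4}$ such that $\fint_{B_{r}(q)}|H-H_{q,r}|^{2}\leq A^{2}r^{2\gamma}$ for all $q\in B_{1}$ and $0<r\leq2$. Then $[H]_{C^{\gamma}(B_{1})}\leq C(m,\gamma)A$.
\end{lemma}

\begin{proof}
The mean of $H$ over any ball of radius $r/2$ inside $B_{r}(q)$ differs from $H_{q,r}$ by at most $2^{m}Ar^{\gamma}$. Using concentric balls and summing a geometric series, we get $|H(q)-H_{q,r}|\leq CAr^{\gamma}$. Given distinct $x,y\in B_{1}$, let $r=|x-y|$. The ball of radius $r/2$ about their midpoint lies in both $B_{r}(x)$ and $B_{r}(y)$, so $|H_{x,r}-H_{y,r}|\leq2^{m+1}Ar^{\gamma}$. Hence $|H(x)-H(y)|\leq CAr^{\gamma}$.
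\end{proof}

\end{document}
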